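\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\var}{\mathsf{var}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Wt}{\mathcal{W}_{\leq t}}

\title{Strong Backdoors to Bounded Treewidth SAT: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of variables of a CNF formula is a strong $\Wt$-backdoor set if every
assignment to it leaves a formula of incidence treewidth at most~$t$. Gaspers
and Szeider proved that, for constants $k$ and $t$, one can in cubic time find
such a set of size at most $2^k$ or rule out one of size at most~$k$. The
difficult part of their proof concerns formulas of large treewidth.

We replace that part by an elementary fact: a formula with $t+2$ pairwise
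disjoint strong $\Wt$-backdoor sets of size at most $k$ has bounded treewidth.
The variables to branch on are then found by greedily packing backdoor sets of
a subformula. The new proof needs neither the grid minor theorem, nor an
algorithm for topological minors, nor Mader's theorem. It also lowers the
running time on formulas of size $n$ from $O(n^3)$ to $O(n\log n)$.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
Two kinds of structure are commonly used to explain why a SAT instance is easy.
The first is small treewidth: SAT and \#SAT take linear time on the class $\Wt$
of CNF formulas of incidence treewidth at most~$t$~\cite{FMR,SS}. The second is
a small \emph{strong backdoor set}~\cite{WGS}, a set of variables all of whose
assignments lead into a tractable class. Strong backdoor sets into $\Wt$ unite
the two. They are hard to find because assigning one variable can remove any
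number of clauses. Thus a formula of huge treewidth may have a backdoor set of
size one.

\paragraph{Contribution.}
We give a short proof of the following two theorems, which are due to Gaspers
and Szeider~\cite{GS} with $O(n^3)$ in place of $O(n\log n)$.

\begin{theorem}\label{thm:main}
Let $k,t\ge 0$ be constants. On input a CNF formula $F$ of size $n$, one can in
time $O(n\log n)$ either output a strong $\Wt$-backdoor set of $F$ with at most
$2^k-1$ variables, or correctly report that there is none with at most $k$
variables.
\end{theorem}

\begin{theorem}\label{thm:count}
Let $k,t\ge 0$ be constants. On input a CNF formula $F$ of size $n$, one can in
time $O(n\log n)$ either count the satisfying assignments of $F$, or correctly
report that every strong $\Wt$-backdoor set of $F$ has more than $k$ variables.
\end{theorem}

\noindent
Both algorithms are deterministic and uniform in $k$ and~$t$.

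We keep the outer structure of~\cite{GS}. If the treewidth of $F$ is small, the
problem is solved by model checking for monadic second order logic (MSO). If it
is large, one finds a bounded set $S$ of variables that meets every backdoor
set of size at most~$k$, and branches on~$S$. The difficulty lies in
finding~$S$. Gaspers and Szeider use the grid minor theorem and an algorithm
for topological minors to obtain a large wall. They cut it into subwalls, guess
how the backdoor set destroys them, and build an ``obstruction-template'' for
each of a selection of subwalls. Then they choose $S$ by one of three rules,
the last of which rests on Mader's density theorem for clique minors.

We replace all of this by one statement, in which no algorithm appears. Let
\[
  w(k,t) := (t+2)(t+1)^2\,k\,2^k + t .
\]

\begin{theorem}\label{thm:disjoint}
If a CNF formula has $t+2$ pairwise disjoint strong $\Wt$-backdoor sets, each
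of size at most $k$, then its incidence graph has treewidth at most $w(k,t)$.
\end{theorem}

\noindent
To find $S$, we discard clauses until the treewidth is exactly $w(k,t)+1$. The
algorithm for small treewidth now applies, and we use it to collect disjoint
backdoor sets of size at most $k$ for as long as possible. By
Theorem~\ref{thm:disjoint} we collect at most $t+1$ of them, and their union is
the set~$S$. It has at most $k(t+1)$ variables, whereas the bound in~\cite{GS}
is doubly exponential in~$k$. The only results we import for
Theorem~\ref{thm:main} are three standard ones, all of which \cite{GS} already
needs for the case of small treewidth.

\paragraph{Related work.}
To our knowledge, the proof in~\cite{GS} is the only earlier one that covers
all $t$ and all CNF formulas. It was preceded by a proof for $t=1$~\cite{GSa}.
Fomin et al.~\cite{FLMRS} obtained linear time for formulas of bounded clause
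length by protrusion techniques. Later work in that direction treats weak
backdoor sets of formulas with restricted incidence graphs~\cite{LPR,DGGSW}.
Bilyk et al.~\cite{BMSS} recently showed that \emph{exact} detection of strong
backdoor sets takes linear time for $t=1$ and constant~$k$, and is W[1]-hard
for each $t\ge2$.

Several ingredients below are borrowed. The branching step, the counting step
and the MSO formulation are those of~\cite{GS}. Our proof of
Theorem~\ref{thm:disjoint} uses that a subgraph survives some assignment if
only one of its clauses is adjacent to the assigned variables. This is the idea
behind the ``vulnerable vertex'' of~\cite{GS}. Lemma~\ref{lem:top} is a
standard argument with topmost bags; see \cite{FLMS} and \cite[Section~4]{JR}
for close relatives. Passing to a subgraph whose treewidth is large but bounded
is also a known device; see~\cite{PR}. What we add is
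Theorem~\ref{thm:disjoint} and its use for finding~$S$.

\section{Preliminaries}

\paragraph{Graphs.}
A set $R$ of vertices of a graph $G$ is \emph{connected} if it is nonempty and
the induced subgraph $G[R]$ is connected. A \emph{neighbor} of $R$ is a vertex
outside $R$ that is adjacent to a vertex of~$R$.

A \emph{tree decomposition} of $G$ is a tree with a \emph{bag} of vertices of
$G$ at each node, such that each edge lies within a bag, and the nodes whose
bags contain a given vertex form a nonempty subtree. It follows that the nodes
whose bags meet a connected set also form a subtree. The \emph{width} is the
largest bag size minus one, and the \emph{treewidth} $\tw(G)$ is the least
possible width. Treewidth does not increase when passing to a subgraph, it
equals the largest treewidth of a component, and $\tw(G)\le\tw(G-X)+|X|$ for
every vertex set~$X$.

\paragraph{CNF formulas and their incidence graphs.}
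We follow the conventions of~\cite{GS}. No clause contains a variable together
with its negation. The variables occurring in a formula $F$ form the set
$\var(F)$. The \emph{incidence graph} $\inc(F)$ has the variables and clauses
of $F$ as vertices, and joins each clause to the variables occurring in it. The
\emph{size} of $F$ is the number of vertices and edges of $\inc(F)$. We write
$\tw(F)$ for $\tw(\inc(F))$, so that $\Wt=\{F:\tw(F)\le t\}$.

For $B\subseteq\var(F)$, let $2^B$ be the set of assignments
$\tau\colon B\to\{0,1\}$. To form $F[\tau]$, delete the clauses that $\tau$
satisfies and delete the false literals from the others. Clauses keep their
identity, even if two of them end up with the same literals. For $G=\inc(F)$ we
define the induced subgraph
\[
  G_\tau := G-\bigl(B\cup\{c : c \text{ is a clause satisfied by } \tau\}\bigr).
\]
It differs from $\inc(F[\tau])$ only by isolated vertices.

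\paragraph{Backdoors.}
A set $B\subseteq\var(F)$ is a \emph{strong $\Wt$-backdoor set} of $F$, from
now on simply a \emph{backdoor set}, if $F[\tau]\in\Wt$ for all $\tau\in2^B$.
Equivalently, $\tw(G_\tau)\le t$ for all $\tau\in 2^B$. Since treewidth is
monotone under subgraphs, we have the following.
\begin{enumerate}
\item[(B1)] If $B$ is a backdoor set of $F$ and $F'$ consists of some of the
  clauses of $F$, then $B\cap\var(F')$ is a backdoor set of~$F'$.
\item[(B2)] If $B$ is a backdoor set of $F$, $x\in B$ and $a\in\{0,1\}$, then
  $B\cap\var(F[x=a])$ is a backdoor set of $F[x=a]$. Its size is at most
  $|B|-1$.
\item[(B3)] If $x\in\var(F)$ and $B_a$ is a backdoor set of $F[x=a]$ for
  $a=0,1$, then $\{x\}\cup B_0\cup B_1$ is a backdoor set of~$F$.
\end{enumerate}

\paragraph{Tools for small treewidth.}
We use three classical results.
\begin{enumerate}
\item[(T1)] For constant $p$, one can test in linear time whether a graph has
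  treewidth at most $p$, and if so find a tree decomposition of width at
  most~$p$ (Bodlaender~\cite{Bod}).
\item[(T2)] From $t$ one can compute a finite set $\mathcal O_t$ of graphs such
  that the graphs of treewidth at most $t$ are exactly those with no minor in
  $\mathcal O_t$ (Lagergren~\cite{Lag}; see also~\cite{AGK}).
\item[(T3)] Fix an MSO formula $\varphi(B)$. Given a graph with vertex and edge
  labels and a tree decomposition of constant width, one can in linear time
  find a smallest vertex set $B$ satisfying~$\varphi$, or report that there is
  none (Courcelle~\cite{Cou}; Arnborg, Lagergren and Seese~\cite{ALS}).
\end{enumerate}

\section{The algorithms}

The algorithms rest on one lemma for each of the two cases. We state the lemmas
here, derive Theorems~\ref{thm:main} and~\ref{thm:count}, and prove the lemmas
in Subsections~\ref{sec:large} and~\ref{sec:small}.

\begin{lemma}\label{lem:large}
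Let $k,t\ge0$ be constants. Given a CNF formula $F$ of size $n$ with
$\tw(F)>w(k,t)$, one can find in time $O(n\log n)$ a set $S\subseteq\var(F)$
with $|S|\le k(t+1)$ that meets every backdoor set of $F$ of size at most~$k$.
\end{lemma}

\begin{lemma}\label{lem:small}
Let $k,t,p\ge0$ be constants. Given a CNF formula $F$ with $\tw(F)\le p$ and a
set $S\subseteq\var(F)$, one can in linear time find a backdoor set of $F$ of
size at most $k$ that is disjoint from $S$, or report that there is none.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use recursion on~$k$. Test by (T1) whether $\tw(F)\le w(k,t)$. If so,
Lemma~\ref{lem:small} with $S=\emptyset$ solves the problem, as $k\le 2^k-1$.

Otherwise, compute the set $S$ of Lemma~\ref{lem:large}; it is empty if $k=0$.
For every $x\in S$, run the algorithm on $F[x=0]$ and on $F[x=1]$ with $k-1$ in
place of~$k$. If for some $x$ the two calls return sets $B_0$ and $B_1$, return
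$\{x\}\cup B_0\cup B_1$. This is a backdoor set by (B3), and its size is at
most $1+2(2^{k-1}-1)=2^k-1$. If there is no such $x$, then by (B2) no backdoor
set of size at most $k$ meets~$S$. Hence none exists, and we report this.

The recursion has depth at most $k$, and each call makes at most $2k(t+1)$
further calls. So there are constantly many calls, each taking time
$O(n\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Theorem~\ref{thm:main}. If it returns a set $B$, then $F$ has
\[
  \sum_{\tau\in2^B} 2^{\,|\var(F)|-|B|-|\var(F[\tau])|}\cdot\#(F[\tau])
\]
satisfying assignments, where $\#(F[\tau])$ counts those of $F[\tau]$. As
$F[\tau]\in\Wt$, each term is computed in linear time by (T1) and the counting
algorithm of~\cite{SS}. Here, as usual for this algorithm, arithmetic
operations have unit cost.
\end{proof}

\subsection{The incidence graph has large treewidth}\label{sec:large}

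We prove a lemma on graphs, then Theorem~\ref{thm:disjoint}, and then
Lemma~\ref{lem:large}.

\begin{lemma}\label{lem:top}
Let $H$ be a graph with $\tw(H)\le t$, and let $Z\subseteq V(H)$. There is a
set $X$ with $Z\subseteq X\subseteq V(H)$ and $|X|\le(t+1)|Z|$ such that every
connected set $R\subseteq V(H)\setminus X$ has at most $t$ neighbors in~$Z$.
\end{lemma}

\begin{proof}
Root a tree decomposition of $H$ of width at most~$t$. The \emph{top} of a
subtree is its node nearest to the root. If two subtrees share a node, then one
contains the top of the other: both tops lie on the path from the shared node
to the root, and the lower top belongs to both subtrees.

For $z\in Z$, let $T_z$ be the subtree of nodes whose bags contain~$z$. Let $X$
be the union of the bags at the tops of these subtrees. Then $Z\subseteq X$ and
$|X|\le(t+1)|Z|$.

Let $R\subseteq V(H)\setminus X$ be connected, and let $T_R$ be the subtree of
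nodes whose bags meet~$R$. If $z\in Z$ is a neighbor of $R$, then $T_z$ and
$T_R$ share a node. As $R$ avoids $X$, the top of $T_z$ is not in~$T_R$. Hence
the top of $T_R$ is in~$T_z$. So the bag at the top of $T_R$ contains all
neighbors of $R$ in~$Z$. It also contains a vertex of $R$, which leaves room
for at most $t$ such neighbors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
Let $G$ be the incidence graph and let $B_1,\dots,B_{t+2}$ be the backdoor
sets. For each $i$ and each $\tau\in2^{B_i}$, the graph $G_\tau$ has treewidth
at most $t$ and contains $Z_i:=\bigcup_{j\ne i}B_j$. Let $X_{i,\tau}$ be the
set that Lemma~\ref{lem:top} gives for $G_\tau$ and~$Z_i$, and let $X$ be the
union of all the sets $X_{i,\tau}$. Then $X$ contains $B_1,\dots,B_{t+2}$, and
\[
  |X|\le (t+2)\cdot 2^k\cdot(t+1)\cdot(t+1)k = w(k,t)-t .
\]

We claim that \emph{no connected set $R\subseteq V(G)\setminus X$ has a
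neighbor in each of $B_1,\dots,B_{t+2}$.} Suppose otherwise, and take an
inclusion-minimal such~$R$. Let $v$ be a leaf of a spanning tree of $G[R]$, or
the only vertex of $R$ if $|R|=1$. Then $R\setminus\{v\}$ is connected or
empty, so by minimality there is an $i$ such that $R\setminus\{v\}$ has no
neighbor in~$B_i$. Thus $v$ is a clause, and it is the only clause of $R$ in
which a variable of $B_i$ occurs. Since $v$ has no complementary literals, some
$\tau\in2^{B_i}$ does not satisfy~$v$. This $\tau$ satisfies no clause of $R$,
and $R$ is disjoint from~$B_i$. Hence $R$ is a connected set of~$G_\tau$. It
avoids $X_{i,\tau}$, yet it has at least $t+1$ neighbors in $Z_i$, one in each
$B_j$ with $j\ne i$. This contradicts the choice of $X_{i,\tau}$ and proves the
claim.

By the claim, for each component $K$ of $G-X$ there is an $i$ such that $K$ has
no neighbor in~$B_i$. Then $K$ is a subgraph of $G_\tau$ for any
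$\tau\in2^{B_i}$, and so $\tw(K)\le t$. Therefore
$\tw(G)\le t+|X|\le w(k,t)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Let $w=w(k,t)$. Order the clauses of $F$ arbitrarily, and let $F_j$ consist of
the first $j$ of them. By binary search, with $O(\log n)$ applications of (T1),
find $j$ such that $\tw(F_{j-1})\le w<\tw(F_j)$. Deleting the $j$th clause from
$\inc(F_j)$ leaves $\inc(F_{j-1})$ and possibly some isolated vertices. Hence
$\tw(F_j)=w+1$, and Lemma~\ref{lem:small} applies to $F_j$ with $p=w+1$.

Start with $S=\emptyset$. As long as Lemma~\ref{lem:small} finds a backdoor set
of $F_j$ of size at most $k$ that is disjoint from~$S$, add its variables
to~$S$. The sets found are pairwise disjoint and $\tw(F_j)>w$, so by
Theorem~\ref{thm:disjoint} at most $t+1$ sets are found. The loop thus takes
linear time and ends with $|S|\le k(t+1)$. At that point $S$ meets every
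backdoor set of $F_j$ of size at most~$k$. By (B1), every backdoor set of $F$
of size at most $k$ contains such a set, and therefore meets~$S$.
\end{proof}

\subsection{The incidence graph has small treewidth}\label{sec:small}

What remains is the model checking argument of~\cite{GS}, with one extra label
for the set~$S$.

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $G=\inc(F)$. Give the variables outside $S$ the label $\mathrm{FREE}$.
Label the edge between a variable $x$ and a clause $c$ by $\mathrm{POS}$ if
$x\in c$, and by $\mathrm{NEG}$ if $\neg x\in c$.

A fixed graph $H$ is a minor of $G[U]$ if and only if there are pairwise
disjoint connected sets $A_u\subseteq U$, for $u\in V(H)$, with an edge between
$A_u$ and $A_{u'}$ whenever $uu'\in E(H)$. A nonempty set is connected if and
only if every partition of it into two nonempty parts is crossed by an edge.
These conditions are expressible in MSO. So (T2) yields an MSO formula
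$\theta(U)$, depending only on $t$, which states that $\tw(G[U])\le t$.

A vertex set $Y$ describes the assignment $\tau\in2^B$ that sets exactly the
variables of $B\cap Y$ to~$1$. A vertex $v$ belongs to $G_\tau$ if and only if
it satisfies
\[
  \alpha(v,B,Y) := v\notin B\wedge\neg\exists x\in B\,
  \bigl[(x\in Y\wedge\mathrm{POS}(x,v))\vee
        (x\notin Y\wedge\mathrm{NEG}(x,v))\bigr].
\]
Hence the backdoor sets disjoint from $S$ are exactly the sets $B$ that satisfy
\[
  \varphi(B) := \bigl(\forall x\in B\ \mathrm{FREE}(x)\bigr)\wedge
  \forall Y\,\forall U\,
  \bigl[\bigl(\forall v\,(v\in U\leftrightarrow\alpha(v,B,Y))\bigr)
        \rightarrow\theta(U)\bigr].
\]
By (T1) and (T3) we find in linear time a smallest such set, if there is one.
We return it if it exists and has at most $k$ elements, and otherwise report
that there is none.
\end{proof}

\section{Conclusion}

We have derived the case of large treewidth from the case of small treewidth,
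using only that a formula of large treewidth has few disjoint small backdoor
sets.

For $t\ge1$, the number $t+2$ in Theorem~\ref{thm:disjoint} cannot be lowered.
Take an $r\times r$ array of variables, with one clause for each row and one
for each column. Add new variables $x_1,\dots,x_{t+1}$ positively to all row
clauses and negatively to all column clauses. The incidence graph contains a
subdivision of $K_{r,r}$, so its treewidth is at least~$r$. Assigning any one
$x_i$ leaves $K_{t,r}$ with pendant vertices, which has treewidth at most~$t$.
Thus $\{x_1\},\dots,\{x_{t+1}\}$ are disjoint backdoor sets.

Our algorithms use model checking in both cases, whereas the large-treewidth
step of~\cite{GS} does without it, and we claim no explicit bound on the
constant factor in the running time. Can a direct dynamic program for
Lemma~\ref{lem:small} provide a good bound? Also, the binary search in
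Lemma~\ref{lem:large} is the only step that is not linear. Can it be avoided?

\end{document}
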